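\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm,esint}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[The Brown--Shields conjecture in Dirichlet spaces]
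{The measures for which the Brown--Shields conjecture holds in Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Brown--Shields conjecture for a Dirichlet space $\cD(\mu)$ says that an outer function is cyclic as soon as its boundary zero set has $c_\mu$-capacity zero. It is known to be true when $\mu$ has countable support and false when $\mu$ is Lebesgue measure. We give a necessary and sufficient condition on $\mu$ for it to be true. It follows that the conjecture fails whenever $\mu$ charges the set of points of capacity zero, and in particular for every measure that is not singular. We obtain sharp tests for homogeneous and for atomic measures, and we show that the measures for which the conjecture holds do not form a Borel set.
\end{abstract}

\maketitle

\section{Introduction}

The cyclic vectors of the shift on the Hardy space $H^2$ are the outer functions \cite{B}. In the classical Dirichlet space Brown and Shields \cite{BS} found a second obstruction to cyclicity, a boundary zero set of positive logarithmic capacity, and asked whether there is any other. The same question arises in each of the spaces $\cD(\mu)$, which model the cyclic analytic $2$-isometries \cite{R} and enter the description of invariant subspaces \cite{RS2}. The answer depends on $\mu$. It is positive for finitely atomic measures \cite{Sa,G} and, by a theorem of El-Fallah, Elmadani and Kellay \cite{EEK1}, for all measures with countable support; see \cite{BEEH} for an extension to superharmonic weights. It is negative for Lebesgue measure, as Chen, Fang and Guo have recently proved \cite{CFG}; see also Malman \cite{M}. Further positive results place conditions on the function or on its zero set \cite{HS,RS3,EKR,EL,AR}. In this paper we determine all the measures for which the answer is positive.\\

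Let $m$ be normalized Lebesgue measure on the unit circle $\TT$, and let $\mu\neq0$ be a positive finite measure on $\TT$, with Poisson integral $P_\mu$. For $\psi\in L^2(\TT)$ put
\[
\cD_\lambda(\psi)=\inf_{c}\int_\TT\frac{|\psi(\zeta)-c|^2}{|\zeta-\lambda|^2}\,dm(\zeta),\qquad
\cD_\mu(\psi)=\int_\TT\cD_\lambda(\psi)\,d\mu(\lambda),
\]
and $\|\psi\|_\mu^2=\|\psi\|_{L^2}^2+\cD_\mu(\psi)$. The {\it Dirichlet space} $\cD(\mu)$ consists of the $f\in H^2$ with $\|f\|_\mu<\infty$. For these, $\cD_\mu(f)=\int_\DD|f'|^2P_\mu\,dA$, where $dA$ is normalized area. We write $[f]$ for the closure of the polynomial multiples of $f$, and call $f$ {\it cyclic} if $[f]=\cD(\mu)$. The capacity of an open set $U\subset\TT$ is
\[
c_\mu(U)=\inf\{\|\psi\|_\mu^2:\ \psi\geq1\text{ a.e. on }U\}.
\]
It extends to all sets as an outer capacity, and sets of capacity zero are called {\it polar}. Let
\[
\cZ_\TT(f)=\{\zeta\in\TT:\lim_{r\to1-}f(r\zeta)=0\},\qquad
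\underline{\cZ}(f)=\{\zeta\in\TT:\liminf_{z\to\zeta}|f(z)|=0\}.
\]
A cyclic function is outer and has $\cZ_\TT(f)$ polar. We say that {\it the Brown--Shields conjecture holds in $\cD(\mu)$} if the converse is true.\\

Our condition is expressed in terms of arcs. Arcs are open, $|I|=m(I)$, and $kI$ is the concentric arc of length $k|I|$ (the whole circle if $k|I|\geq1$). The dyadic subarcs of $I$ are obtained by repeated halving, $\fint_I$ is the mean over $I$ with respect to $m$, and $d$ is the normalized arc distance. Put
\[
p_I(\lambda)=\frac{|I|}{(|I|+d(\lambda,I))^2},\qquad w(I)=\int_\TT p_I\,d\mu,\qquad V(I)=\frac{w(I)}{|I|}.
\]
Thus $w(I)$ is comparable to $P_\mu(z_I)$, where $z_I$ is $1-|I|$ times the center of $I$. The capacity of $U$ seen from an arc $J$ is
\[
c_\mu(U;J)=\inf\Big\{w(J)\fint_J\psi^2+\cD_\mu(\psi):\ \psi\geq1\text{ a.e. on }U\Big\}.
\]

Let $\cS$ be a family of arcs and $0<\delta\leq1$. An arc $J$ is {\it $\delta$-thick} if the union $U$ of the members of $\cS$ contained in $3J$ satisfies $c_\mu(U;J)\geq\delta w(J)$. Members of $\cS$ are $\delta$-thick. For $I\in\cS$ and $\zeta\in I$, run through the dyadic subarcs of $I$ containing $\zeta$, in decreasing order, for as long as they are $\delta$-thick. Let $V_I^{\cS}(\zeta)$ be the supremum of $V$ over these arcs. A nonempty family $\cS$ of arcs of length at most $1/10$ is a {\it $(\delta,A)$-cascade} for $\mu$ if
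\begin{enumerate}
\item[(C1)] the union $U_t$ of the members of length at most $t$ satisfies $c_\mu(U_t)\to0$ as $t\to0$;
\item[(C2)] $\displaystyle\fint_I\log\frac{V_I^{\cS}}{V(I)}\geq A$ for every $I\in\cS$.
\end{enumerate}
Roughly speaking, a function that is small on the short members of $\cS$ is small on the thick arcs for reasons of capacity. By (C2) and Jensen's inequality it is then small on the longer members. Condition (C1) says that this chain of implications starts from a polar set.

\begin{theor}\label{Th1}
There are an absolute constant $\delta_0>0$ and, for each $0<\delta\leq\delta_0$, a constant $A_0(\delta)$ with the following property. For every positive finite measure $\mu\neq0$ on $\TT$ and every $A\geq A_0(\delta)$, the following are equivalent.
\begin{enumerate}
\item The Brown--Shields conjecture holds in $\cD(\mu)$.
\item Every bounded outer function $f\in\cD(\mu)$ with $c_\mu(\underline{\cZ}(f))=0$ is cyclic.
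\item There is no $(\delta,A)$-cascade for $\mu$.
\end{enumerate}
\end{theor}

In many cases the condition can be decided from the set
\[
\Pi_\mu=\{\lambda\in\supp\mu:\ c_\mu(\{\lambda\})=0\},
\]
which is explicit because, by \cite{EEK2},
\begin{equation}\label{point}
c_\mu(\{\lambda\})=0\iff\int_0^1\frac{dr}{(1-r)P_\mu(r\lambda)+(1-r)^2}=\infty.
\end{equation}

\begin{theor}\label{Th2}
Let $\mu\neq0$ be a positive finite measure on $\TT$.
\begin{enumerate}
\item If $\mu(\Pi_\mu)>0$, the Brown--Shields conjecture fails in $\cD(\mu)$. In particular, it fails whenever $\mu$ is not singular.
\item If $\Pi_\mu$ is countable, the conjecture holds in $\cD(\mu)$.
\item Suppose that the arc of radius $r$ about $\lambda$ has measure comparable to $h(r)$, uniformly in $\lambda\in\supp\mu$ and $0<r<1$. Then the conjecture holds in $\cD(\mu)$ if and only if $\int_0^1dr/h(r)<\infty$.
\end{enumerate}
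\end{theor}

Part (1) contains the counterexample of \cite{CFG}, and part (2) contains the case of countable support. For the natural measure on a symmetric Cantor set whose $n$th stage consists of $2^n$ arcs of length $\ell_n$, part (3) says that the conjecture holds exactly when $\sum2^n\ell_n<\infty$. The next theorem concerns the region between (1) and (2).

\begin{theor}\label{Th3}
\begin{enumerate}
\item Let $(a_n)$ be a summable sequence of positive numbers. The Brown--Shields conjecture holds in $\cD(\sum a_n\delta_{\lambda_n})$ for every choice of distinct points $\lambda_n\in\TT$ if and only if
\begin{equation}\label{lac}
\sup_k\#\{n:\ 2^{-k-1}<a_n\leq2^{-k}\}<\infty.
\end{equation}
\item The set of measures $\mu$ for which the conjecture holds is not Borel, even for the topology of the total variation norm.
\end{enumerate}
\end{theor}

So the conjecture holds for $\sum2^{-n}\delta_{\lambda_n}$ even if the points are dense, and it can fail for $\sum e^{-\sqrt n}\delta_{\lambda_n}$. Part (2) shows that no Borel condition on $\mu$, such as the finiteness of an integral or of a supremum over arcs, can replace the condition of Theorem \ref{Th1}.\\

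We prove non-cyclicity by iterating local trace inequalities. For Lebesgue measure this scheme is due to Chen, Fang and Guo \cite[Section 11]{CFG}, and we follow the form given to it in \cite{M}. Two things are new here. We construct the outer function for an arbitrary measure, where distance functions need not be available. And we prove that every counterexample comes from a cascade. For this we insert into the equation of an extremal function the logarithmic test function familiar from elliptic theory.

Section 2 recalls the facts about $\cD(\mu)$ that we use, and Section 3 contains some local estimates. Section 4 extracts a cascade from a counterexample. Section 5 goes in the opposite direction and completes the proof of Theorem \ref{Th1}. Theorems \ref{Th2} and \ref{Th3} are proved in Sections 6 and 7.


\section{Background on Dirichlet type spaces}

Constants implied by $\lesssim$ and $\asymp$ are absolute unless a dependence is indicated. Multiplying $\mu$ by a positive number does not change the cyclic functions, the polar sets or the cascades. We therefore assume $\mu(\TT)=1$ until the end of Section 6. We write $K=|\zeta-\lambda|^{-2}$, and $\iint$ denotes integration with respect to $dm(\zeta)\,d\mu(\lambda)$.

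If $\cD_\lambda(\psi)<\infty$, exactly one constant $c$ makes the defining integral finite, and we call it $\psi(\lambda)$. This value depends only on the class of $\psi$ modulo $m$-null sets and commutes with Lipschitz operations. For $\psi\in H^2$ it is the radial limit.

For $s\geq0$ and $t>0$ let $\Psi(s,t)=2s^2\log(s/t)-s^2+t^2$. For a positive function $v$ put $\Psi[v]=\Psi(v(\lambda),v(\zeta))$ and
\[
\cE_\lambda(v)=\int_\TT\Psi[v]K\,dm(\zeta),\qquad\cE(v)=\iint\Psi[v]K.
\]
We have $\Psi(s,t)\geq(s-t)^2$ and, for each fixed $\kappa\geq2$,
\begin{equation}\label{Psi}
\Psi(s,t)\asymp_\kappa(s-t)^2+s^2\log^+\frac{s}{\kappa t}.
\end{equation}
Since $\Psi$ grows when either variable moves away from the other, we also have, as in \cite{RS2},
\begin{equation}\label{lattice}
\Psi[\min(v_1,v_2)],\ \Psi[\max(v_1,v_2)]\leq\max(\Psi[v_1],\Psi[v_2]).
\end{equation}

\begin{theo}\label{RS}
Let $f\in H^2$ have outer factor $f_o$. Then $\cD_\lambda(f_o)\leq\cD_\lambda(f)$. If $f_o$ has a radial limit at $\lambda$, then $\cD_\lambda(f_o)=\cE_\lambda(|f|)$.
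\end{theo}

\begin{proof}
See \cite[Theorem 3.1]{RS1}.
\end{proof}

We call $v>0$ {\it admissible} if $v\in L^2$, $\log v\in L^1$ and $\cE(v)<\infty$. If $\cE_\lambda(v)<\infty$, the outer function of modulus $v$ has a radial limit at $\lambda$. Indeed, $\log(v/v(\lambda))/(\zeta-\lambda)\in L^1$ when $v(\lambda)>0$, and $v/(\zeta-\lambda)\in L^2$ when $v(\lambda)=0$. So the admissible functions are the moduli of the nonzero functions in $\cD(\mu)$.

\begin{theo}\label{extremal}
Let $f\in\cD(\mu)$ be outer. There is an outer function $\phi$ with $|\phi|\leq1$ and $[\phi]=[f]$ such that, with $d\nu=|\phi|^2d\mu$,
\[
\|\phi g\|_\mu^2=\|g\|_{H^2}^2+\cD_\nu(g),\qquad g\in\cD(\mu).
\]
\end{theo}

\begin{proof}
Take the extremal function of $[f]$; see \cite{R}, \cite{RS2} and \cite[Chapter 8]{EKMR}.
\end{proof}

\begin{theo}\label{quasi}
Let $f\in\cD(\mu)$. For every $\varepsilon>0$ there is an open set $G$ with $c_\mu(G)<\varepsilon$ such that the radial limit of $f$ exists and is continuous on $\TT\setminus G$. Every function in $[f]$ vanishes on $\cZ_\TT(f)$ outside a polar set.
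\end{theo}

\begin{proof}
See \cite{G}. The statement also follows in the usual way from the density of polynomials and from Lemma \ref{enlarge} below, which contains the weak-type capacitary inequality for the maximal function.
\end{proof}


\section{Local estimates}

From the definition of $V$ we have $w(I)\gtrsim|I|$, $w(kI)\asymp_kw(I)$ and
\begin{equation}\label{V}
V(I)\lesssim V(J)\lesssim(|I|/|J|)^2\,V(I),\qquad J\subset3I.
\end{equation}
The function $\theta_I=(1-2d(\cdot,I)/|I|)^+$ equals $1$ on $I$ and $0$ off $2I$. It satisfies $\cD_\lambda(\theta_I)\lesssim p_I(\lambda)$, so $\|\theta_I\|_\mu^2\lesssim w(I)$. For real $\psi$ with $\cD_\mu(\psi)<\infty$ and for admissible $v$, define
\[
\sd_\psi(X)=\iint\one_X(\zeta)\,|\psi(\lambda)-\psi(\zeta)|^2K,\qquad
\se_v(X)=\iint\one_X(\zeta)\,\Psi[v]K.
\]
These are finite measures, absolutely continuous with respect to $m$, and $\sd_v\leq\se_v$.

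\begin{lem}\label{poincare}
Let $J$ be an arc, $k\geq1$ and $\psi_J=\fint_J\psi$. Then
\begin{enumerate}
\item $w(J)\fint_J|\psi-\psi_J|^2+\int|\psi-\psi_J|^2p_J\,d\mu\lesssim\sd_\psi(J)$;
\item $w(J)\fint_{2kJ}\psi^2+\int\psi^2p_J\,d\mu+\cD_\mu(\theta_{kJ}\psi)\lesssim_k\sd_\psi(2kJ)+w(J)\fint_J\psi^2$;
\item $w(J)\big(\fint_Jv^2-\exp\fint_J\log v^2\big)\lesssim\se_v(J)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\zeta\in J$ we have $K\gtrsim p_J(\lambda)/|J|$. Assertions (1) and (3) follow on integrating
\[
\fint_J|\psi-\psi(\lambda)|^2=\fint_J|\psi-\psi_J|^2+|\psi(\lambda)-\psi_J|^2,\qquad
\fint_J\Psi(v(\lambda),v)\geq\fint_Jv^2-\exp\fint_J\log v^2
\]
against $p_J\,d\mu$. The first two terms in (2) are estimated by (1), applied to $J$ and to $2kJ$. For the third, write the increment of $\theta\psi$ as $\theta(\zeta)(\psi(\zeta)-\psi(\lambda))+\psi(\lambda)(\theta(\zeta)-\theta(\lambda))$.
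\end{proof}

\begin{lem}\label{enlarge}
Let $\psi\geq0$ and $k\geq1$. Consider a family of arcs $J$ with $\fint_J\psi\geq3/4$, and let $U$ be its union. There is $\tilde\psi\geq\psi$ such that $\tilde\psi\geq1/2$ on each $kJ$ and
\[
\cD_\mu(\tilde\psi)\lesssim_k\cD_\mu(\psi),\qquad\int_\TT(\tilde\psi-\psi)^2dm\lesssim_k\int_U\psi^2dm.
\]
\end{lem}

\begin{proof}
By Vitali's covering lemma we may assume, after increasing $k$, that the arcs are disjoint. Put $\tilde\psi=\max(\psi,\frac12\sup_J\theta_{kJ})$. The second estimate holds because $|J|\lesssim\int_J\psi^2dm$. If $\psi(\lambda)\geq1/2$, then $|\tilde\psi-\psi(\lambda)|\leq|\psi-\psi(\lambda)|$, so $\cD_\lambda(\tilde\psi)\leq\cD_\lambda(\psi)$. If $\psi(\lambda)<1/2$, then $\fint_J|\psi-\psi(\lambda)|^2\geq1/16$ for each $J$. Hence
\[
\cD_\lambda\big(\sup_J\theta_{kJ}\big)\leq\sum_J\cD_\lambda(\theta_{kJ})\lesssim_k\sum_Jp_J(\lambda)\lesssim\cD_\lambda(\psi).\qedhere
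\]
\end{proof}

\begin{lem}\label{glue}
Let $v_2\leq v_1$ be admissible, let $\theta=\theta_{3J}$ and $v=(1-\theta)v_1+\theta v_2$. Then
\[
\Psi[v]\lesssim\Psi[v_1]+\one_{6J}(\zeta)\Psi[v_2]+e,
\]
where $e\geq0$ satisfies
\[
\iint eK\lesssim\int_\TT v_1(\lambda)^2\Big(1+\fint_{6J}\log^+\frac{v_1(\lambda)}{v_2}\Big)p_J(\lambda)\,d\mu(\lambda).
\]
\end{lem}

\begin{proof}
Let $\Delta=\theta(\lambda)-\theta(\zeta)$. Then
\[
v(\lambda)=(1-\theta(\zeta))v_1(\lambda)+\theta(\zeta)v_2(\lambda)+\Delta\,(v_2-v_1)(\lambda).
\]
This bounds $(v(\lambda)-v(\zeta))^2$ as required, with error $\Delta^2v_1(\lambda)^2$. Next consider $v(\lambda)^2\log^+(v(\lambda)/6v(\zeta))$. If $\theta(\zeta)=0$, this is $\lesssim\Psi[v_1]$. Otherwise we use that one of the three terms above is at least $v(\lambda)/3$. If it is the first or the second, then $v(\lambda)\leq3v_i(\lambda)$ and $v(\lambda)/v(\zeta)\leq3v_i(\lambda)/v_i(\zeta)$ for $i=1$ or $i=2$, and we get the bound $\Psi[v_i]$. If it is the third, we get $\Delta^2v_1(\lambda)^2\log^+(v_1(\lambda)/v_2(\zeta))$. It remains to note that $\cD_\lambda(\theta)\lesssim p_J(\lambda)$, and that $\Delta^2K\lesssim p_J(\lambda)/|J|$ for $\zeta\in6J$.
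\end{proof}


\section{Extremal functions with polar zero set}

In this section $f\in\cD(\mu)$ is outer and not cyclic, and $\cZ_\TT(f)$ is polar. We prove the following.

\begin{prop}\label{extract}
If $\delta$ is smaller than an absolute constant, then $\mu$ has a $(\delta,A)$-cascade for every $A$.
\end{prop}

Let $\phi$ and $\nu$ be given by Theorem \ref{extremal}, and put $\Phi=|\phi|^2$ and $u=\log\Phi\in L^1$. Since $f\in[\phi]$, Theorem \ref{quasi} shows that $\cZ_\TT(\phi)$ is polar. By the same theorem and compactness:
\begin{enumerate}
\item[(Z)] for every $\varepsilon>0$ there are $\gamma>0$, an open set $G$, and a function $0\leq\psi_G\leq1$ equal to $1$ on $G$, such that $\|\psi_G\|_\mu^2<\varepsilon$ and $|\phi|\geq\gamma$ off $G$.
\end{enumerate}
The cascade will consist of arcs on which $u$ oscillates strongly. Let $\omega_z$ be harmonic measure at $z\in\DD$, and put
\[
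\beta(z)=\inf_{c\in\RR}\int_\TT|u-c|\,d\omega_z.
\]
We twice use the following remark, which is valid for any measure. If a set $X$ occupies at most half of $J$, then for every $c\in\RR$
\begin{equation}\label{half}
\int_{J\cap X}(c-u)^+\leq\int_{J\setminus X}(c-u)^++\inf_{c'\in\RR}\int_J|u-c'|.
\end{equation}
To see this, compare both integrands with the constant $(c-c')^+$.

Let $q(t)=e^t-1-t$ for $t>0$, and $q(t)=0$ for $t\leq0$. The next lemma is the main estimate.

\begin{lem}\label{key}
Let $0\leq\chi\leq1$ with $\cD_\mu(\chi)<\infty$, and suppose that $|\phi|\geq\gamma>0$ a.e. on $\{\chi>0\}$. Let $\beta\geq1$ be such that $\beta(z)\leq\beta$ whenever $\omega_z(\{\chi>0\})\geq1/8$. Then
\[
\iint\chi(\zeta)^2\,q\big(u(\lambda)-u(\zeta)\big)K+\int_\TT\chi^2\Big(\frac1\Phi-1\Big)dm\lesssim\beta\,\cD_\mu(\chi).
\]
\end{lem}

\begin{proof}
Write $a=\chi(\lambda)^2$, $b=\chi(\zeta)^2$ and $t=u(\lambda)-u(\zeta)$. The function $h=\chi^2/\Phi=(\chi/\max(|\phi|,\gamma))^2$ is bounded and $\cD_\mu(h)<\infty$. So $\sqrt{1+h}$ is admissible, by \eqref{Psi}. For any positive function $F$,
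\[
\Psi[|\phi|\sqrt F]-\Phi(\lambda)\Psi[\sqrt F]=F(\lambda)\Phi(\lambda)t+F(\zeta)(\Phi(\zeta)-\Phi(\lambda)),
\]
where $\Phi(\lambda)t=0$ if $\Phi(\lambda)=0$. The right side is linear in $F$. Apply Theorems \ref{RS} and \ref{extremal} to the outer functions $g$ with $|g|^2=1+h$ and $|g|^2=1$, and subtract. This gives
\begin{equation}\label{EL}
\iint YK=\int_\TT\chi^2\Big(\frac1\Phi-1\Big)dm,\qquad Y=at-b(e^t-1).
\end{equation}

We claim that
\begin{equation}\label{Y}
Y\leq C(\sqrt a-\sqrt b)^2-\tfrac12bq(t)+at^+\one_{\{b<a/4\}}.
\end{equation}
If $t\leq0$ and $a\geq b$, then $Y\leq(a-b)t\leq0$. If $t\leq0$ and $a<b$, maximizing in $t$ gives $Y\leq\Psi(\sqrt a,\sqrt b)\lesssim(\sqrt a-\sqrt b)^2$. If $t>0$, then $Y=(a-b)t-bq(t)$. This settles the case $b<a/4$. When $b\geq a/4$ we use $(a-b)t-bt^2/4\leq9(\sqrt a-\sqrt b)^2$.

Fix $\lambda$ with $a>0$ and let $X=\{\zeta:b<a/4\}$. Map $\DD$ conformally onto the upper half-plane, sending $\lambda$ to infinity, so that $K\,dm$ becomes Lebesgue measure $dx$ on $\RR$. Then $a|X|\leq4\cD_\lambda(\chi)$. The maximal dyadic intervals $J\subset\RR$ in which $X$ has density greater than $1/4$ cover $X$ almost everywhere. Their total length is at most $4|X|$, and $X$ occupies at most half of each.

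Let $z$ be the point at height $|J|$ above the center of $J$. Then $d\omega_z\geq dx/(4|J|)$ on $J$. Since $\chi>0$ on $J\setminus X$, the hypothesis gives $\beta(z)\leq\beta$. Hence $\inf_c\int_J|u-c|\,dx\leq4\beta|J|$. Now apply \eqref{half} with $c=u(\lambda)$. We have $t^+\leq q(t)/16+C$, and $a\leq4b$ off $X$. Summing over $J$, we obtain
\[
a\int_Xt^+dx\leq\frac14\int_\RR bq(t)\,dx+C\beta\,\cD_\lambda(\chi).
\]
The integral $\iint bq(t)K$ is finite, because $bq(t)\lesssim_\gamma(|\phi|(\lambda)-|\phi|(\zeta))^2$. The lemma now follows from \eqref{EL} and \eqref{Y}.
\end{proof}

For an arc $I$ put
\[
\tilde w(I)=|I|+\int_\TT p_I\,d\nu,\qquad R(I)=\frac{\tilde w(I)}{w(I)}.
\]

\begin{lem}\label{ratio}
We have $\fint_I\Phi\lesssim R(I)$. If $L\subset I$, then $R(I)/R(L)\lesssim V(L)/V(I)$.
\end{lem}

\begin{proof}
The second assertion holds because $\tilde w(L)/|L|\gtrsim\tilde w(I)/|I|$. For the first, let $g(z)=|I|(z-z_I)(1-\bar z_Iz)^{-2}$. Then $|g|\asymp1$ on $I$, $\|g\|_{H^2}^2\lesssim|I|$ and $\cD_\lambda(g)\lesssim p_I(\lambda)$. By Theorem \ref{extremal}, $F=\phi g$ satisfies $\cD_\mu(F)\lesssim\tilde w(I)$. Since $F(z_I)=0$, evaluating $(F-F(\lambda))/(z-\lambda)\in H^2$ at $z_I$ gives $\cD_\lambda(F)\gtrsim p_I(\lambda)|F(\lambda)|^2$. Also $\cD_\lambda(F)\gtrsim p_I(\lambda)\fint_I|F-F(\lambda)|^2$. Therefore $w(I)\fint_I|F|^2\lesssim\cD_\mu(F)$.
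\end{proof}

Now let
\[
\osc(I)=\inf_c\fint_I|u-c|,\qquad\Osc(I)=\max_{j\geq0}2^{-j/2}\osc(2^jI).
\]
Let $I_z$ be the arc of length $1-|z|$ centered at $z/|z|$. Splitting $\omega_z$ over the arcs $2^jI_z$ gives $\beta(z)\lesssim\Osc(I_z)$. Fix a number $B\geq10$, so large that $\osc(I)<B$ when $|I|>1/10$, and define
\[
\cS=\{I:\ \osc(I)\geq B\ \text{ and }\ \osc(I)^2\geq\Osc(I)\}.
\]
If the maximum in $\Osc(I)$ is attained at $j$, then $\Osc(2^jI)=\osc(2^jI)$. Consequently
\begin{equation}\label{climb}
\Osc(I)\geq B\quad\Longrightarrow\quad2^jI\in\cS\ \text{ for this }j.
\end{equation}

\begin{lem}\label{C1}
The family $\cS$ is nonempty and satisfies {\rm(C1)}. For $I\in\cS$, the maximal dyadic subarcs of $I$ that are not $\delta$-thick cover $I$ up to a null set.
\end{lem}

\begin{proof}
Suppose that $\cS$ is empty. Then $\beta(z)\lesssim B$ on $\DD$, by \eqref{climb}. Apply Lemma \ref{key} to $\chi=1-\psi_G$ and let $\varepsilon\to0$ in (Z). We find $\Phi=1$ a.e., so $\phi$ is constant and $f$ is cyclic, a contradiction.

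Next, fix $\varepsilon$, $\gamma$, $G$ as in (Z). Choose disjoint members $I$ of length at most $t$ such that the arcs $5I$ cover $U_t$. Approximating $u$ in $L^1$ by continuous functions, we see that $\sum|I|\to0$ as $t\to0$. If $\fint_I\Phi\leq\gamma^2/4$, then $\fint_I\psi_G\geq3/4$. By Lemma \ref{enlarge}, the union of the corresponding arcs $5I$ has capacity $\lesssim\varepsilon$. For the other arcs, note that
\[
B\leq\fint_I\Big|u-\log\fint_I\Phi\Big|\leq2+\log\fint_I\Phi-\fint_Iu.
\]
So the geometric mean of $\Phi$ on $I$ is at most half its arithmetic mean. Lemma \ref{poincare}(3) gives $w(I)\lesssim\gamma^{-2}\se_{|\phi|}(I)$. Since $\se_{|\phi|}$ is absolutely continuous, the sum of $c_\mu(5I)\lesssim w(I)$ over these arcs tends to $0$. This proves (C1).

Finally, take $t>0$ and $\psi\geq1$ on $U_t$ with $\|\psi\|_\mu^2<\varepsilon$. If $J$ is $\delta$-thick and $|J|\leq t/3$, testing with $\theta_{3J}\psi$ gives $\delta w(J)\lesssim\sd_\psi(6J)+w(J)\fint_J\psi^2$. Thus $\delta|J|\lesssim\sd_\psi(6J)+\int_J\psi^2dm$. So the thick dyadic subarcs of $I$ of a late generation have total length $\lesssim\varepsilon/\delta$.
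\end{proof}

\begin{lem}\label{leaf}
Let $\delta$ be small, and let $L$ be an arc with $|L|\leq1/10$ that is not $\delta$-thick. There are disjoint arcs $J\subset L$, not in $\cS$ and of total length $\lesssim\delta|L|$, such that
\[
\int_L\log^+\frac{R(L)}{\Phi}\,dm\lesssim|L|\log\big(B+\Osc(L)\big)+\sum_J|J|\osc(J).
\]
\end{lem}

\begin{proof}
Fix an absolute $k\geq1$ such that $\omega_z(kI_z)>7/8$ for all $z$. We start from a function showing that $L$ is not thick. Apply Lemmas \ref{poincare}(2) and \ref{enlarge} to it, and take the maximum with a suitable $\psi_G$. We obtain $\psi\geq0$ with
\[
\cD_\mu(\psi)\lesssim\delta w(L),\qquad\fint_L\psi^2\lesssim\delta,
\]
and with $\psi\geq1/2$ on $G$ and on $kJ$ for every member $J\subset3L$ of $\cS$. Put $\chi=\theta_L(1-2\psi)^+$. Then $\cD_\mu(\chi)\lesssim w(L)$.

We claim that Lemma \ref{key} applies with $\beta\asymp B+\Osc(L)$. Let $\omega_z(\{\chi>0\})\geq1/8$. Then $|I_z|\lesssim|L|$, and $\chi$ does not vanish a.e. on $kI_z$. In particular $kI_z$ meets $2L$. Suppose that $\Osc(I_z)\geq B$, and let $J=2^jI_z\in\cS$ be as in \eqref{climb}. Then $J\not\subset3L$, since otherwise $\chi=0$ on $kJ$. Hence $|J|\gtrsim|L|$, and $J\subset2^iL$ for some $i\geq0$ with $2^i|L|\lesssim|J|$. Since $2^i\lesssim2^j$, we get
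\[
\Osc(I_z)=2^{-j/2}\osc(J)\lesssim2^{-i/2}\osc(2^iL)\leq\Osc(L).
\]
This proves the claim.

We have $q(t)\geq e^t/2-1$, and $K\gtrsim p_L(\lambda)/|L|$ for $\zeta\in L$. Also $\int\chi^2dm\lesssim w(L)$. Lemma \ref{key} therefore gives
\[
\fint_L\chi^2\,\frac{R(L)}{\Phi}\lesssim\beta.
\]
Let $X=\{\zeta\in L:\psi>1/4\}$. Then $|X|\lesssim\delta|L|$, and $\chi\geq1/2$ on $L\setminus X$. By Jensen's inequality, the integral of $\log^+(R(L)/\Phi)$ over $L\setminus X$ is $\lesssim|L|\log(B+\Osc(L))$.

Let the arcs $J$ be the maximal dyadic subarcs of $L$ in which $X$ has density greater than $1/4$. For small $\delta$ they are proper subarcs, so $X$ occupies at most half of each. They are not in $\cS$, because the members contained in $L$ lie in $X$. Now apply \eqref{half} with $c=\log R(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extract}]
It remains to verify (C2). Let $I\in\cS$, and let $g^*$ be the Hardy--Littlewood maximal function of $g=(u-\fint_{3I}u)\one_{3I}$. We have $\|g\|_{L^1}\lesssim|I|\Osc(I)$. For $\zeta\in J\subset I$ we have $\Osc(J)\lesssim g^*(\zeta)+\Osc(I)$, as one sees by treating separately the arcs $2^jJ$ that are contained in $3I$ and those that are not. Kolmogorov's inequality then shows that disjoint arcs $J\subset I$ of total length at most $\eta|I|$, where $\eta\leq1$, satisfy
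\begin{equation}\label{kolm}
\sum|J|\Osc(J)^{1/2}\lesssim\eta^{1/2}|I|\Osc(I)^{1/2}\leq\eta^{1/2}|I|\osc(I).
\end{equation}

Let $L$ run over the maximal dyadic subarcs of $I$ that are not thick. By Lemmas \ref{ratio} and \ref{C1},
\[
\osc(I)\leq\fint_I|u-\log R(I)|\leq C+\sum_L\frac{|L|}{|I|}\log^+\frac{V(L)}{V(I)}+\frac1{|I|}\sum_L\int_L\log^+\frac{R(L)}{\Phi}\,dm.
\]
We estimate the last sum by Lemma \ref{leaf}. By Jensen's inequality and \eqref{kolm} with $\eta=1$,
\[
\sum_L|L|\log\big(B+\Osc(L)\big)\lesssim|I|\log\osc(I).
\]
The arcs $J$ of Lemma \ref{leaf} are not in $\cS$, so $\osc(J)\leq B+\Osc(J)^{1/2}$. By \eqref{kolm} their total contribution is $\lesssim\delta^{1/2}|I|\osc(I)$. Finally $V(L)\lesssim V_I^{\cS}$ on $L$, because the dyadic ancestors of $L$ in $I$ are thick. Altogether,
\[
\osc(I)\leq\fint_I\log\frac{V_I^{\cS}}{V(I)}+C\log\osc(I)+C\delta^{1/2}\osc(I).
\]
If $C\delta^{1/2}\leq1/4$ and $B$ is large, the mean on the right is at least $B/2$. Since $B$ can be taken arbitrarily large, the proof is complete.
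\end{proof}


\section{Non-cyclic outer functions in $\cD(\mu)$}

In this section $\cS$ is a $(\delta,A)$-cascade. For an arc $J$ and an admissible $v$ put
\[
\tau_v(J)=w(J)\fint_Jv^2,\qquad\Lambda_J^k(v)=w(J)\esssup_{kJ}v^2+\int_\TT v^2p_J\,d\mu.
\]
We attach a finite family of members of $\cS$ to each thick arc, and a finite family of thick arcs to each member. Each family must be large enough to give a trace inequality. It must also be small enough for some function of controlled energy and controlled logarithmic integral to be small on it. A {\it block} is an admissible function $v$ with $0<\inf v\leq v\leq1$.

\begin{lem}\label{thick}
There is $M=M(\delta)$ with the following property. Let $L$ be $\delta$-thick, with $|L|\leq1/100$. There are a finite nonempty family $\cC(L)\subset\cS$ of arcs $J\subset3L$, with the arcs $6J$ disjoint, and a block $v_L$ equal to $1$ off $18L$, such that
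\begin{equation}\label{traceL}
\tau_v(L)\leq M\Big(\se_v(6L)+\sum_{J\in\cC(L)}\tau_v(J)\Big)\quad\text{for all admissible }v,
\end{equation}
\begin{equation}\label{blockL}
\int_\TT\log\frac1{v_L}\,dm\lesssim|L|,\qquad\cE(v_L)\lesssim w(L),\qquad\sum_{J\in\cC(L)}\Lambda_J^3(v_L)\lesssim w(L).
\end{equation}
\end{lem}

\begin{proof}
By weak compactness, $c_\mu(\cdot\,;L)$ is continuous along increasing unions. So finitely many members contained in $3L$ have a union $U$ with $c_\mu(U;L)\geq\delta w(L)/2$. Among them choose a family $\cK$ such that the arcs $6J$, $J\in\cK$, are disjoint and the arcs $18J$ cover $U$.

We first prove \eqref{traceL} for $\cK$. By Lemma \ref{poincare}(1) it suffices to bound $w(L)(\fint_Lv)^2$, and we may assume that $\fint_Lv=1$. By Lemma \ref{poincare}, the function $\psi=\theta_{3L}(1-v)^+$ satisfies
\[
V(L)\int_\TT\psi^2dm+\cD_\mu(\psi)\lesssim\se_v(6L).
\]
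Apply Lemma \ref{enlarge}, with $k=18$, to $\psi$ and the arcs $J\in\cK$ with $\fint_Jv\leq1/4$. The other arcs of $\cK$ satisfy $V(L)|J|\lesssim w(J)\leq16\tau_v(J)$. The maximum of $2\tilde\psi$ and of their functions $\theta_{18J}$ is at least $1$ on $U$. Hence $\delta w(L)\lesssim\se_v(6L)+\sum_{\cK}\tau_v(J)$. This gives \eqref{traceL} with $M=C/\delta$, where we take the absolute constant $C$ large.

Let $\cC(L)$ be a minimal subfamily of $\cK$ for which \eqref{traceL} holds. It is nonempty, as the choice $v=1$ shows. Fix $J_0\in\cC(L)$. By minimality there is an admissible $v$ with
\[
\fint_Lv^2=1,\qquad\se_v(6L)+\sum_{J\in\cC(L),\,J\neq J_0}\tau_v(J)\leq w(L)/M.
\]
Since $M$ is large, Lemma \ref{poincare}(3) shows that the geometric mean of $v^2$ on $6L$ is at least half its arithmetic mean. Thus $\fint_{6L}\log^+(1/v)\lesssim1$. We modify $v$ in three steps.

First put $v'=1-\theta_{3L}+\theta_{3L}\min(v,1)$. Lemma \ref{glue} gives $\cE(v')\lesssim w(L)$. Moreover $v'\leq v$ on $3L$, $v'=1$ off $6L$, and $\int\log(1/v')\,dm\lesssim|L|$.

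Next let $\zeta_0$ be the center of $J_0$, and $\rho=\min(1,d(\cdot,\zeta_0)/|L|)$. From \eqref{Psi} we get $\cE_\lambda(\rho)\lesssim p_L(\lambda)$, and from \eqref{V} we get $\tau_\rho(J_0)\lesssim w(L)$. Put $v''=\max(\min(v',\rho),\varepsilon)$, with $\varepsilon>0$ small. By \eqref{lattice}, $v''$ is a block, equal to $1$ off $6L$, with
\[
\int_\TT\log\frac1{v''}\,dm\lesssim|L|,\qquad\cE(v'')+\sum_{J\in\cC(L)}\tau_{v''}(J)\lesssim w(L).
\]

Finally we make $v''$ uniformly small near each $J\in\cC(L)$. Let $s_J^2=\fint_J(v'')^2$, and put
\[
v^J=(1-\theta_{3J})v''+\theta_{3J}\min(v'',s_J),\qquad v_L=\min_Jv^J.
\]
By Jensen's inequality, $\log^+(v''(\lambda)/s_J)\leq\fint_J\log^+(v''(\lambda)/v'')$. By \eqref{Psi} and Lemma \ref{poincare}(2), the error term that Lemma \ref{glue} produces for $v^J$ therefore has integral $\lesssim\se_{v''}(6J)+\tau_{v''}(J)$. The same bound holds for $\int(v'')^2p_J\,d\mu$. The arcs $6J$ are disjoint and lie in $18L$. With \eqref{lattice} we obtain $\cE(v_L)\lesssim w(L)$. Since $v_L\leq v''$, and $v_L\leq s_J$ on $3J$, the last estimate in \eqref{blockL} follows too. The first holds because $\int_{6J}\log(1/s_J)\,dm\leq6\int_J\log(1/v'')\,dm$.
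\end{proof}

\begin{lem}\label{member}
Let $\eta$ be a negative power of $2$, let $0<\varepsilon<1$, and suppose that $A$ is large in terms of $\eta$ and $\varepsilon$. For each $I\in\cS$ there are a finite family $\cC(I)$ of $\delta$-thick subarcs $L$, numbers $t_L>0$, and a block $v_I$ equal to $1$ off $2I$, with the following properties.
\begin{enumerate}
\item $|L|\leq|I|/100$, $\ \sum|L|\leq2\eta|I|$ and $\sum t_L\one_{20L}\leq\varepsilon\one_{2I}$. At least two of the arcs $20L$ are disjoint.
\item $\tau_v(I)\leq C\se_v(I)+\sum t_L\tau_v(L)$ for all admissible $v$.
\item $\int\log(1/v_I)\,dm\lesssim_{\eta,\varepsilon}|I|$, $\ \cE(v_I)\lesssim_{\eta,\varepsilon}w(I)$ and $\sum\Lambda_L^{20}(v_I)\lesssim\eta\,w(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (C2) there is a finite family $\cT$ of thick dyadic subarcs of $I$, closed under passing to dyadic ancestors in $I$, such that the function $\max\{\log(V(J)/V(I)):\zeta\in J\in\cT\}$ has mean at least $A-1$ on $I$. Let $Q\geq16$ be a large absolute constant. Put $\cL_0=\{I\}$. For $j\geq1$ let $\cL_j$ consist of the maximal arcs $L\in\cT$ with $V(L)\geq Q^jV(I)$, and let $E_j$ be their union. By \eqref{V} and maximality, $V(L)\lesssim Q^jV(I)$ for $L\in\cL_j$. Using \eqref{V} again, we fix $Q$ so that each $L\in\cL_{j+1}$ lies in an arc $L'\in\cL_j$ with $|L|\leq|L'|/100$. In particular $40L\subset2L'$.

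Choose $j_0$ with $100^{-j_0}\leq\eta$ and $\sum_{j>j_0}Q^{-j/4}\leq\varepsilon$. By averaging, there is a dyadic subarc $I'$ of length $\eta|I|$ with
\[
\sum_{j\geq1}|E_j\cap I'|\geq\Big(\frac{A-1}{\log Q}-1\Big)|I'|.
\]
Discard the arcs that do not meet $I'$, and keep the notation $\cL_j$, $E_j$. Then $E_j\subset I'$ for $j>j_0$. If $A$ is large, there is a smallest $j_1$ such that
\begin{equation}\label{levels}
\sum_{j_0<j\leq j_1}|E_j|\geq1000|I|.
\end{equation}
We discard all levels $j>j_1$. Then $\sum_{j\geq1}|E_j|\leq(j_0+1001)|I|$.

Call $j\in(j_0,j_1]$ {\it selected} if it is the largest index for which $|E_j|/|I'|$ lies in a given interval $(2^{-n-1},2^{-n}]$. For selected $j$ choose $\cK_j\subset\cL_j$, of total length at least $|E_j|/60$, with the arcs $20L$ disjoint. Let $\cC(I)$ be the union of the $\cK_j$, and put $t_L=Q^{-j/4}$ for $L\in\cK_j$. For each $j\in(j_0,j_1]$ there is a selected $j'\geq j$ such that $\cK_{j'}$ has total length at least $|E_j|/120$. By \eqref{levels}, the families $\cK_j$ cannot all be singletons. The rest of (1) is clear.

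For (2), we may assume that $\fint_Iv^2=1$ and $\sum t_L\tau_v(L)\leq w(I)$. Then $\sum_{L\in\cK_j}\int_Lv^2dm\leq Q^{-3j/4}|I|$ for selected $j$. Chebyshev's inequality on the arcs of $\cK_{j'}$ gives
\[
|\{\zeta\in I:\ v^2\leq Q^{-j/2}\}|\geq|E_j|/120-Q^{-j/4}|I|,\qquad j_0<j\leq j_1.
\]
Summing over $j$, we get $\fint_I\log^+(1/v^2)\geq7$, whereas $\fint_I\log^+v^2\leq1$. By Lemma \ref{poincare}(3), $\tau_v(I)=w(I)\lesssim\se_v(I)$.

For (3), put
\[
b_j=\max_{L\in\cL_j}\theta_{20L},\qquad v_I=1-\sum_{j=1}^{j_1}(Q^{1-j}-Q^{-j})\,b_j.
\]
Wherever $b_{j+1}>0$ we have $b_j=1$. Let $i(\zeta)$ be the largest $j$ with $b_j(\zeta)>0$, and $0$ if there is none. Then $Q^{-i}\leq v_I\leq Q^{1-i}$, and $v_I\leq Q^{-j}$ on $20L$ for $L\in\cL_j$. The bound for $\int\log(1/v_I)\,dm$ follows. Since $\cD_\mu(b_j)\lesssim Q^jw(I)$, we also have $\cD_\mu(v_I)\lesssim w(I)$.

Let $L=L_j\subset L_{j-1}\subset\dots\subset L_1$, with $L_n\in\cL_n$. Off $20L_n$ we have $p_L\lesssim(|L|/|L_n|)p_{L_n}$. Splitting the circle along the arcs $20L_n$, we get
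\begin{equation}\label{far}
\Lambda_L^{20}(v_I)\lesssim Q^{-2j}w(L)+\sum_{n=1}^jQ^{-2(n-1)}|L|\,V(L_n)\lesssim|L|\,V(I).
\end{equation}
With (1), this proves the last estimate in (3). It remains to bound the logarithmic term in \eqref{Psi}, with $\kappa=Q^2$. We have
\[
\log^+\frac{v_I(\lambda)}{Q^2v_I(\zeta)}\lesssim\sum_{j\geq i(\lambda)+2}\ \sum_{L\in\cL_j}\one_{40L}(\zeta).
\]
For each $L$ in this sum, $\lambda\notin20L_{j-1}$ while $40L\subset2L_{j-1}$. So $\int_{40L}K\,dm\lesssim p_L(\lambda)$. By \eqref{far}, the logarithmic term contributes $\lesssim V(I)\sum_{j\geq1}|E_j|\lesssim_{j_0}w(I)$ to $\cE(v_I)$.
\end{proof}

\begin{prop}\label{build}
If $\mu$ has a $(\delta,A)$-cascade with $A\geq A_0(\delta)$, then there are a nonempty perfect polar set $E\subset\supp\mu$ and a bounded outer function $f\in\cD(\mu)$ such that $\underline{\cZ}(f)\subset E$ and $f$ is not cyclic.
\end{prop}

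\begin{proof}
Take $\varepsilon=1/(2M)$ in Lemma \ref{member}, and a small absolute $\eta$ to be fixed below. Starting from $I_0\in\cS$, apply Lemmas \ref{member} and \ref{thick} alternately. We obtain a tree with finite generations $\cG_0=\{I_0\},\cG_1,\dots$, in which an arc may occur at several nodes. The even generations consist of members of $\cS$ and the odd ones of thick arcs. For $N\in\cG_n$ put $k=3$ if $n$ is even and $k=20$ if $n$ is odd, and write $N^*=kN$ and $\Lambda_N=\Lambda_N^k$.

{\it Construction of $f$.} Let $g\leq1$ be admissible. For $J\in\cC(N)$ we have $J^*\subset N^*$, and $p_J\lesssim(|J|/|N|)p_N$ off $N^*$. Splitting the circle into $N^*$ and its complement, we get from the two lemmas
\begin{equation}\label{contract}
\sum_{J\in\cC(N)}\Lambda_J(gv_N)\leq C\eta\,\Lambda_N(g)\quad(n\text{ even}),\qquad
\sum_{J\in\cC(N)}\Lambda_J(gv_N)\leq C\Lambda_N(g)\quad(n\text{ odd}),
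\end{equation}
with $C$ absolute. Fix $\eta$ so that $C^2\eta\leq1/2$ and $6\eta\leq1/2$. For $\lambda\notin N^*$ we have
\[
\cE_\lambda(v_N)\leq2\int_\TT\log(1/v_N)K\,dm\lesssim_\delta p_N(\lambda).
\]
Together with $\cE(v_N)\lesssim_\delta w(N)$, this gives
\begin{equation}\label{own}
\int_\TT g(\lambda)^2\cE_\lambda(v_N)\,d\mu(\lambda)\lesssim_\delta\Lambda_N(g).
\end{equation}

Let $g_n$ be the outer function of modulus $\min_{N\in\cG_n}v_N$ with $g_n(0)>0$. Put $f_{-1}=1$, $f_n=f_{n-1}g_n$ and $T_n=\sum_{N\in\cG_n}\Lambda_N(|f_{n-1}|)$. By \eqref{contract}, $T_{n+2}\leq T_n/2$. Since $|g_n|\leq1$,
\[
\cD_\lambda(f_n)^{1/2}\leq\cD_\lambda(f_{n-1})^{1/2}+|f_{n-1}(\lambda)|\,\cD_\lambda(g_n)^{1/2}.
\]
By Theorem \ref{RS}, \eqref{lattice} and \eqref{own}, we get $\cD_\mu(f_n)^{1/2}\lesssim_\delta\sum_jT_j^{1/2}<\infty$. The total length of $\cG_n$ is at least halved every two generations, so $\sum_n\int\log(1/|g_n|)\,dm<\infty$. Hence $f_n$ converges to an outer function $f\in\cD(\mu)$ with $|f|\leq1$, and
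\begin{equation}\label{small}
\sum_{N\in\cG_n}\tau_{|f|}(N)\leq T_n\longrightarrow0.
\end{equation}

{\it The function $f$ is not cyclic.} Let $p\neq0$ be a polynomial and $v=|pf|$. Let $I\in\cG_{2n}$. Combining Lemma \ref{member}(2) with \eqref{traceL}, we get
\[
\tau_v(I)\leq C\se_v(2I)+\sum_Jt_J\tau_v(J),\qquad\sum_Jt_J\one_{2J}\leq\tfrac12\one_{2I},
\]
where $J$ runs over the grandchildren of $I$, and $t_J=Mt_L$ for $J\in\cC(L)$. Iteration gives
\[
\tau_v(I_0)\leq2C\se_v(\TT)+\|p\|_\infty^2\sum_{J\in\cG_{2n}}\tau_{|f|}(J).
\]
By \eqref{small} and Theorem \ref{RS}, $w(I_0)\fint_{I_0}|pf|^2\leq2C\,\cD_\mu(pf)$. This inequality passes to $[f]$, and it is false for the constant function $1$.

{\it The zero set.} Let $E$ be the intersection of the decreasing compact sets $\bigcup_{I\in\cG_{2n}}\overline{2I}$. The lengths of the arcs in $\cG_{2n}$ tend to $0$, so $E$ is polar by (C1) and Lemma \ref{enlarge}. Near a point of $\TT\setminus E$, all but finitely many blocks equal $1$ and the others are bounded below. Hence $\underline{\cZ}(f)\subset E$. By the last assertion of Lemma \ref{member}(1), each $\overline{2I}$ contains two points of $E$. So $E$ is nonempty and perfect. Finally, $3I$ meets $\supp\mu$ for every $I\in\cS$. Otherwise $V(J)\lesssim V(I)$ for all $J\subset I$, contrary to (C2). Thus $E\subset\supp\mu$.
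\end{proof}

\subsection*{Proof of Theorem \ref{Th1}}
Since $\cZ_\TT(f)\subset\underline{\cZ}(f)$, (1) implies (2). Proposition \ref{build} shows that (2) implies (3), and Proposition \ref{extract} shows that (3) implies (1). \hfill$\Box$


\section{Points of capacity zero}

In this section dyadic arcs belong to a fixed dyadic partition of $\TT$. If $\lambda$ is not one of its endpoints, \eqref{point} says that $\{\lambda\}$ is polar exactly when $\sum_{J\ni\lambda}1/w(J)=\infty$, the sum being over dyadic arcs.

\begin{lem}\label{entropy}
If $\mu(\Pi_\mu)>0$, there is a nonempty set $F\subset\Pi_\mu$, containing no dyadic endpoint, such that every dyadic arc $I$ meeting $F$ satisfies
\[
\int_I\sup\{\log V(J):\ J\text{ dyadic},\ \zeta\in J\subset I,\ J\cap F\neq\emptyset\}\,dm(\zeta)=\infty.
\]
\end{lem}

\begin{proof}
By \eqref{point}, $\Pi_\mu$ is a Borel set containing no atom of $\mu$. The union of the dyadic arcs with $\mu(J)<c|J|$ has $\mu$-measure at most $c$. So there are $c>0$ and a Borel set $F\subset\Pi_\mu$ of positive measure, without dyadic endpoints, such that $\mu(J)\geq c|J|$ for all dyadic $J$ meeting $F$. After removing a $\mu$-null set, we also have $\mu(F\cap J)>0$ for these $J$. Since $w(J)\geq\mu(J)/|J|$,
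\[
\infty=\int_{F\cap I}\ \sum_{\lambda\in J\subset I}\frac{1}{w(J)}\,d\mu(\lambda)\leq\sum_{J\subset I,\ J\cap F\neq\emptyset}|J|.
\]
Thus the number of dyadic subarcs of $I$ that contain $\zeta$ and meet $F$ is not an integrable function of $\zeta$. These arcs satisfy $V(J)\geq c/|J|$, and the lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{Th2}}
(1) Let $F$ be as in Lemma \ref{entropy}, and fix $A$. We construct finite sets $Y_1\subset Y_2\subset\dots\subset F$ and integers $n_1<n_2<\cdots$, starting from a singleton $Y_1$. Suppose that $Y_j$ is given. Since it is polar, we can choose $n_j$ so large that the union $W_j$ of the dyadic arcs of generation $n_j$ meeting $Y_j$ has capacity less than $1/j$. By Lemma \ref{entropy} and monotone convergence, we can add to $Y_j$ finitely many points of $F\cap W_j$ so that the resulting set $Y_{j+1}$ has the following property. For every dyadic $I$ of generation at most $n_j$ that meets $Y_j$,
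\[
\fint_I\sup\Big\{\log\frac{V(J)}{V(I)}:\ J\text{ dyadic},\ \zeta\in J\subset I,\ J\cap Y_{j+1}\neq\emptyset\Big\}\geq A.
\]
Let $\cS$ consist of the dyadic arcs of length at most $1/10$ that meet $\bigcup Y_j$. The members of generation at least $n_j$ lie in $W_j$, so (C1) holds. Members are thick, so (C2) holds. By Theorem \ref{Th1} the conjecture fails.

By Fatou's theorem and \eqref{point}, $m$-almost every point is polar. Hence $\mu(\Pi_\mu)>0$ if $\mu$ is not singular.

(2) If the conjecture fails, Propositions \ref{extract} and \ref{build} give a nonempty perfect polar subset of $\supp\mu$. This is an uncountable subset of $\Pi_\mu$.

(3) A covering argument gives $h(2^jr)\lesssim_\mu2^jh(r)$. Hence $rP_\mu((1-r)\lambda)\asymp_\mu h(r)\gtrsim_\mu r$ for $\lambda\in\supp\mu$. By \eqref{point}, $\Pi_\mu$ is empty if $\int_0^1dr/h(r)$ converges, and equals $\supp\mu$ if it diverges. Now apply (2) and (1). \hfill$\Box$


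\section{Atomic measures}

\begin{lem}\label{lacunary}
If \eqref{lac} holds, the Brown--Shields conjecture holds in $\cD(\mu)$ for every $\mu=\sum a_n\delta_{\lambda_n}$.
\end{lem}

\begin{proof}
Fix an arc $I$, and let all sums run over the $n$ with $\lambda_n\in3I$. We have $V(I)\gtrsim|I|^{-2}\sum a_n$, and for $\zeta\in J\subset I$
\[
V(J)\lesssim V(I)+\sum\frac{a_n}{d(\zeta,\lambda_n)^2}.
\]
Now use $\log(1+\sum x_n)\leq\sum\log(1+x_n)$ and $\int_\RR\log(1+x/y^2)\,dy=2\pi\sqrt x$. The mean in (C2) is
\[
\lesssim1+\frac{\sum\sqrt{a_n}}{(\sum a_n)^{1/2}},
\]
the quotient being absent if the sums are empty. By \eqref{lac} this is bounded independently of $I$. So there is no $(\delta,A)$-cascade for large $A$.
\end{proof}

From now on we suppose that \eqref{lac} fails. Then for every $N$ there are arbitrarily small $b$ such that $N$ of the masses lie in $(b/2,b]$. We fix a small absolute $\delta$ and $A=A_0(\delta)$.

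Suppose that an atom of mass $a$ has been placed at $\lambda$. Given powers of two $H$ and $N$, and $b$ as above, put
\[
\ell=HNb,\qquad\rho=H\sqrt{aNb},\qquad V_0=\frac a{\rho^2}=\frac{Nb}{\ell^2}=\frac1{H\ell}.
\]
Take an arc $I^\sharp$ of length $H\ell=\rho^2/a$ at distance $\rho$ from $\lambda$, and a dyadic subarc $I^\flat\subset I^\sharp$ of length $\ell$. Divide $I^\flat$ into $N$ arcs of length $\ell/N$, and place $N$ unused masses from $(b/2,b]$ at their centers. We call these atoms a {\it cluster attached to $\lambda$}, with {\it spacing} $\ell/N$.

We now define a finite set of atoms $Y_s$ for each finite sequence $s$ of natural numbers. The set $Y_\emptyset$ consists of one atom. For each $i$, the set $Y_{(s,i)}$ is the union of new clusters, one attached to each atom of $Y_s$. The masses that are never used are placed at distinct points in the half of the circle opposite to $Y_\emptyset$.

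The clusters are constructed one at a time, each after the set $Y_s$ to which it is attached. Let $\varepsilon_n$ be $2^{-n-4}$ times the minimum of $1/10$ and the spacings of the first $n-1$ clusters. For the $n$th cluster we choose $H\geq(|s|+1)\#Y_s$, where $|s|$ is the length of $s$. Next we choose $N$ with $\log N\geq AH+C_0$, where $C_0$ is a large absolute constant. Finally we take $b$ so small that:
\begin{itemize}
\item $|I^\sharp|\leq\rho$, $\ V_0\geq1$, $\ Nb\leq\varepsilon_n^2$, and $I^\sharp$ lies within distance $\varepsilon_n$ of $\lambda$;
\item the earlier atoms other than $\lambda$, and the masses that are never used, lie outside $I^\sharp$ and together contribute at most $V_0$ to $V(J)$ for $J\subset I^\sharp$.
\end{itemize}
This is possible because $\rho\to0$ and $V_0\to\infty$ as $b\to0$. The later clusters then contribute at most $1$ to $V(J)$ when $|J|\geq\ell/N$. Also, all the arcs $I^\sharp$ descending from an atom of a cluster lie within $1/16$ of the spacing of that cluster from the atom.

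\begin{lem}\label{branch}
Let $\mu$ be the sum of some of these atoms. If it includes $Y_s$ for every initial segment $s$ of some infinite sequence, then the Brown--Shields conjecture fails in $\cD(\mu)$.
\end{lem}

\begin{proof}
Consider the clusters that make up these sets $Y_s$. For each of them and for dyadic subarcs $J$ of $I^\sharp$, the choices above give
\begin{equation}\label{cluster}
V(J)\lesssim V_0\ \text{ if }J\supset I^\flat,\qquad w(J)\asymp\frac1H\ \text{ if }J\subset I^\flat\text{ and }|J|\geq\ell/N.
\end{equation}
Let $\cS$ consist of the dyadic subarcs of $I^\sharp$ that contain $I^\flat$, for all these clusters. The arcs $I^\flat$ of the clusters attached to $Y_s$ contain all sufficiently short members of $\cS$. Their union has capacity $\lesssim_\mu\sum w(I^\flat)\lesssim1/(|s|+1)$. This is (C1).

Next we show that a dyadic arc $J\subset I^\flat$ with $|J|\geq\ell/N$ is thick. Let $0\leq\psi\leq1$ be equal to $1$ on the members contained in $3J$. The arc $J$ contains $N|J|/\ell$ atoms $\lambda'$ of the cluster, each of mass comparable to $b$. It also contains the arc $I^\sharp\in\cS$ of the next cluster attached to $\lambda'$. If $\rho'$ is the distance from this arc to $\lambda'$, its length is comparable to $\rho'^2/b$. Therefore
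\[
b\,\cD_{\lambda'}(\psi)\gtrsim(1-\psi(\lambda'))^2,\qquad
b\,\cD_{\lambda'}(\psi)+\frac b{|J|}\fint_J\psi^2\gtrsim\frac b{|J|}\,\psi(\lambda')^2.
\]
Note that $b/|J|\leq1/H\leq1$. Adding the two inequalities and summing over $\lambda'$, we get
\[
\cD_\mu(\psi)+w(J)\fint_J\psi^2\gtrsim\frac{Nb}{\ell}=\frac1H\asymp w(J).
\]
So $J$ is $\delta$-thick for a small absolute $\delta$.

The arcs of length $\ell/N$ in $I^\flat$ have $V\asymp NV_0$, by \eqref{cluster}. For a member $I$ with $I^\flat\subset I\subset I^\sharp$, the mean in (C2) is therefore at least $(\log N-C)/H\geq A$. Thus $\cS$ is a cascade, and Theorem \ref{Th1} applies.
\end{proof}

\subsection*{Proof of Theorem \ref{Th3}}
Part (1) follows from Lemma \ref{lacunary}, and from Lemma \ref{branch} applied to the sum of all the atoms.

For (2) we adapt the classical proof that the countable compact sets do not form a Borel family. Fix a sequence of masses violating \eqref{lac}. For a nonempty tree $T$ of finite sequences of natural numbers, let $\mu_T$ be the sum of the atoms in $\bigcup_{s\in T}Y_s$. The map $T\mapsto\mu_T$ is continuous from the space of trees to the measures with the total variation norm. If $T$ has an infinite branch, the conjecture fails for $\mu_T$ by Lemma \ref{branch}.

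Suppose that $T$ has no infinite branch. As $i\to\infty$, the sets $Y_t$ with $t$ extending $(s,i)$ approach the finite set $Y_s$ uniformly. By induction on the rank of $T$, the support of $\mu_T$ is countable. The conjecture then holds for $\mu_T$, by \cite{EEK1} or by Theorem \ref{Th2}(2). Since the trees without infinite branches do not form a Borel set \cite[Section 27]{K}, the proof is complete. \hfill$\Box$


\section{Final remarks}

\begin{itemize}
\item For measures with countable support it is also proved in \cite{EEK1} that each invariant subspace is determined by an inner function and a boundary zero set. If $\mu$ has a cascade with $A\geq A_0(\delta)$, no such description is possible. Indeed, the subspace $[f]$ of Proposition \ref{build} is proper, although its common inner divisor is trivial and its zero set is polar. We do not know whether the absence of cascades for $\mu$ is enough to restore this description.\\

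\item Neither implication in Theorem \ref{Th2}(1)--(2) can be reversed. The measures of Lemma \ref{branch} are purely atomic, so they satisfy $\mu(\Pi_\mu)=0$, and yet the conjecture fails for them. On the other hand, it holds for $\sum2^{-n}\delta_{\lambda_n}$ with $(\lambda_n)$ dense, although $\Pi_\mu$ then has full Lebesgue measure.
\end{itemize}

\end{document}
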